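\documentclass[letterpaper,12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage[DIV14]{typearea}
\usepackage{hyperref}
\allowdisplaybreaks

\DeclareMathOperator{\Prob}{\mathsf{Prob}}
\newcommand{\HT}{\mathfrak h}
\newcommand{\LL}{\mathcal L^{(q)}}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\CC{\mathcal C}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\om{\omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The ASEP with general initial data]{The ASEP with general initial data\\ and determinantal point processes}
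\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borodin and Olshanski expressed the $q$-Laplace transform of the ASEP height function, for step initial data, as a multiplicative statistic of a determinantal point process with a self-adjoint kernel. We prove that for $0<q\le 1/4$ such a representation exists for every deterministic initial condition, for all product initial laws, and for a large class of determinantal ones. The jump rates may depend on space and time, and the height at one point may be replaced by the minimal height above an arbitrary profile.

We also show that in this generality the statement is false for $q>0.3093$, and that for deterministic data other than the step the point process must depend on $q$. The one-point statement for general data and $q>1/4$ remains open. The proof rests on a Hodge-type inequality that is preserved by the exclusion dynamics.
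\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The totally asymmetric simple exclusion process is described by Fredholm determinants for general initial data, see Matetski--Quastel--Remenik \cite{MQR}. For the partially asymmetric process (ASEP), with right jump rate $1$ and left jump rate $q\in(0,1)$, the link to determinantal point processes is less direct. It was found by Borodin--Olshanski \cite{BO}, building on Borodin \cite{B-6v}. If the particles initially fill $\Z_{<0}$, and $\HT_t(x)$ counts the particles in $[x,+\infty)$ at time $t$, then for $x\ge0$
\begin{equation}\label{eq:BO}
\E\prod_{i\ge0}\frac1{1+\zeta q^{\HT_t(x)+i}}=\E\prod_{z\in Z}\frac1{1+\zeta q^z},
\end{equation}
where $Z\subset\Z_{\ge0}$ is the discrete Laguerre ensemble with parameters $(1-q)t$ and $x+1$. This is a determinantal point process with a self-adjoint kernel.

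Related exact formulas were obtained for step Bernoulli data by Aggarwal--Borodin \cite{AB}, for two-sided Bernoulli data by Aggarwal \cite{Ag}, and, with Pfaffians, on the half-line by Barraquand--Borodin--Corwin--Wheeler \cite{BBCW} and He \cite{He}. These results need homogeneous rates in the bulk and special initial laws.

The goal of this work is to show that for $q\le1/4$ an identity of the form \eqref{eq:BO} holds without such assumptions. Let us describe the setting.

We consider the exclusion process $\eta_t\in\{0,1\}^\Z$ in which, at time $t$, jumps $y\to y+1$ have rate $\kappa_y(t)$ and jumps $y+1\to y$ have rate $q\kappa_y(t)$. The functions $\kappa_y$ are nonnegative, piecewise continuous, and uniformly bounded. The height function satisfies $\HT_t(x)-\HT_t(x+1)=\eta_t(x)$. Its value at $x$ goes up by one at each jump $x-1\to x$, and down by one at each jump $x\to x-1$.

A polynomial is \emph{stable} if it does not vanish when all its variables lie in the open upper half-plane. A random configuration $\eta$ is \emph{strongly Rayleigh} if $\E\prod_{y\in I}z_y^{\eta(y)}$ is stable for every finite set of sites $I$. Deterministic configurations, product measures, and determinantal point processes with self-adjoint kernels are strongly Rayleigh, see Borcea--Br\"and\'en--Liggett \cite{BBL}. We call an initial condition \emph{regular} if it is of one of the following types:

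(a) $\eta_0$ is strongly Rayleigh, it has almost surely finitely many particles in $\Z_{\ge0}$, and $\HT_0(x)$ is the number of particles in $[x,+\infty)$;

(b) the restrictions of $\eta_0$ to $\Z_{<0}$ and $\Z_{\ge0}$ are independent and strongly Rayleigh, and $\HT_0(0)=0$.

\noindent Type (b) includes every deterministic configuration and every product measure, in particular the flat and the stationary data.

Finally, fix a \emph{profile} $g:\Z\to\Z\cup\{-\infty\}$ and a time $t\ge0$, and set
\begin{equation}\label{eq:H}
H=\inf_{x\in\Z}\bigl(\HT_t(x)-g(x)\bigr).
\end{equation}
We assume that $H$ is almost surely finite. If $g(x)=0$ at one point and $g=-\infty$ elsewhere, then $H=\HT_t(x)$. As $g$ varies, the laws of $H$ determine all multi-point distributions of $\HT_t$. Our main result is the following.

\begin{theorem*}
Let $0<q\le1/4$. For any rates $\kappa_y(t)$, any regular initial condition, and any $H$ as in \eqref{eq:H}, there is a determinantal point process $Z$ on $\Z$, almost surely bounded from below and having a self-adjoint correlation kernel, such that
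\begin{equation}\label{eq:main}
\E\prod_{i\ge0}\frac1{1+\zeta q^{H+i}}=\E\prod_{z\in Z}\frac1{1+\zeta q^z},\qquad \zeta\in\C\setminus\{-q^{\Z}\}.
\end{equation}
The kernel can be chosen diagonal. If $H\ge0$, then $Z$ can be chosen to live on $\Z_{\ge0}$.
\end{theorem*}

The content of the theorem lies in the self-adjointness. Indeed, the set $Z=\{H,H+1,\dots\}$ satisfies \eqref{eq:main} for trivial reasons. For $H\ge0$, a self-adjoint kernel on $\Z_{\ge0}$ exists if and only if
\begin{equation}\label{eq:zeros}
\E\,(1+\zeta)(1+\zeta q)\cdots(1+\zeta q^{H-1})=\prod_{j\ge0}(1+\zeta\la_j)\qquad\text{with}\quad 0\le\la_j\le q^j,
\end{equation}
see Proposition \ref{pr:equiv}. So the theorem says, in particular, that the left-hand side of \eqref{eq:zeros} has only real zeros. For $q=1$ and $H=\HT_t(x)$, this is a known property of the symmetric exclusion process \cite{BBL}.

The theorem gives up two features of \eqref{eq:BO}, and Section \ref{sc:obst} shows that neither can be kept in this generality. First, the range of $q$ is restricted. The statement becomes false for every $q\in(0.3093,1)$. Second, the discrete Laguerre ensemble is explicit and, after the time change $t\mapsto t/(1-q)$, does not depend on $q$. Our process is defined through the zeros in \eqref{eq:zeros}. We prove that among deterministic configurations with a rightmost particle, only the translates of the step admit a $q$-independent process.

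The counterexample for large $q$ uses a profile that is finite at two points. We expect that for $H=\HT_t(x)$ the theorem holds for all $q\in(0,1)$, but we have not been able to prove this.

Let us outline the proof. The argument of \cite{BBL} relies on the fact that symmetric exclusion preserves stable polynomials, which is false in the asymmetric case. We work instead with the Lorentzian polynomials of Br\"and\'en--Huh \cite{BH} and Anari--Liu--Oveis Gharan--Vinzant \cite{ALOV}, and we deform the multiplication of particle configurations. A particle that is added to an occupied site slides to the left and stops at each vacant site with probability $1-q$. The idea of encoding such a collision rule in a commutative algebra is borrowed from Diaconis--Fulton \cite{DF} and Nadeau--Tewari \cite{NT}. In Sections \ref{sc:alg} and \ref{sc:moves} we show that the ASEP preserves a Lorentzian condition in this algebra. It follows (Section \ref{sc:asep}) that the tail probabilities of $H$ are log-concave. For passage times in solvable last passage percolation, which correspond to $q=0$ and step data, log-concavity was proved by other means by Baslingker--Krishnapur--Madiman \cite{BKM}. The passage from log-concavity to \eqref{eq:main} is made in Section \ref{sc:det}. There the reality of the zeros comes from a classical argument of Hutchinson \cite{Hu}, which is the source of the constant $1/4$.

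\section{Determinantal measures and $q$-Laplace transforms}\label{sc:det}

\subsection{Generalities}
In this section $0<q<1$. We write $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$. For a $\Z$-valued random variable $H$, we denote the left-hand side of \eqref{eq:main} by $\LL_H(\zeta)$. If $H\ge0$, then
$$
(-\zeta;q)_\infty\,\LL_H(\zeta)=\E\,(-\zeta;q)_H,
$$
which is the left-hand side of \eqref{eq:zeros}.

\begin{proposition}\label{pr:equiv}
For a $\Z_{\ge0}$-valued random variable $H$, the following are equivalent.

{\rm(i)} Identity \eqref{eq:main} holds for a determinantal process on $\Z_{\ge0}$ with a self-adjoint kernel.

{\rm(ii)} There is a factorization \eqref{eq:zeros}.

{\rm(iii)} Identity \eqref{eq:main} holds for a determinantal process on $\Z_{\ge0}$ with a diagonal kernel, that is, with independently occupied sites.
\end{proposition}

\begin{proof}
Let $K$ be the kernel in (i). Then $0\le K\le1$, and the holes of $Z$ form a determinantal process with kernel $1-K$. With $Q=\operatorname{diag}(1,q,q^2,\dots)$, we have
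$$
\E\,(-\zeta;q)_H=\E\prod_{z\in\Z_{\ge0}\setminus Z}(1+\zeta q^z)=\det\bigl(1+\zeta Q^{1/2}(1-K)Q^{1/2}\bigr).
$$
Since $0\le Q^{1/2}(1-K)Q^{1/2}\le Q$, the min-max principle gives (ii). Given (ii), set $\pi_j=1-q^{-j}\la_j\in[0,1]$. Then
\begin{equation}\label{eq:bern}
\LL_H(\zeta)=\prod_j\frac{1+\zeta\la_j}{1+\zeta q^j}=\prod_j\Bigl(1-\pi_j+\frac{\pi_j}{1+\zeta q^j}\Bigr),
\end{equation}
which is (iii) with $\Prob\{j\in Z\}=\pi_j$. Clearly, (iii) implies (i).
\end{proof}

\subsection{A sufficient condition}
We say that $H$ has a \emph{log-concave tail} if $G(k)=\Prob\{H\ge k\}$ satisfies $G(k)^2\ge G(k-1)G(k+1)$ for all $k\in\Z$.

\begin{lemma}\label{lm:bounded}
Let $q\le1/4$, and let $H\ge0$ be bounded and have a log-concave tail. Then \eqref{eq:zeros} holds.
\end{lemma}

\begin{proof}
Let $N$ be the largest value of $H$. Set $P(k)=\Prob\{H=k\}$ and $F(\zeta)=\E\,(-\zeta;q)_H$. Then $F$ is a polynomial of degree $N$ with $F(0)=1$.

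\smallskip\noindent\emph{Step 1.}
Euler's expansion $(-w;q)_\infty=\sum_{i\ge0}q^{\binom i2}w^i/(q;q)_i$, taken at $w=q^{1-h}/\zeta$, gives
$$
(-q/\zeta;q)_\infty(-\zeta;q)_h=\sum_{k\le h}\frac{q^{k(k-1)/2}\zeta^k}{(q;q)_{h-k}}.
$$
We average over $h$ and use $1/(q;q)_m=\sum_{i=0}^mq^i/(q;q)_i$. The result is
$$
\Psi(\zeta):=(-q/\zeta;q)_\infty F(\zeta)=\sum_{k\le N}a_k\zeta^k,\qquad
a_k=q^{k(k-1)/2}\mu_k,\qquad \mu_k=\sum_{i\ge0}\frac{q^i}{(q;q)_i}\,G(k+i).
$$
The sequence $q^i/(q;q)_i$ is log-concave, and convolution preserves log-concavity. Hence the ratios $\rho_k=\mu_{k+1}/\mu_k$, $k<N$, are nonincreasing. They lie in $(0,1]$. The numbers
$$
b_k=a_k/a_{k+1}=q^{-k}/\rho_k\quad(k<N),\qquad b_N=+\infty,
$$
therefore satisfy $b_k\ge4b_{k-1}$.

\smallskip\noindent\emph{Step 2} (Hutchinson's argument).
Let $1\le j\le N$, and let $r$ be a real number with $2b_{j-1}\le r\le b_j/2$. The terms $a_kr^k$, $k\le N$, strictly decrease as $k$ moves away from $j$, and each neighbor of the $j$th term is at most half of it. Thus $(-1)^j\Psi(-r)>0$. Since $r\ge2$, we have $(q/r;q)_\infty>0$, and so
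\begin{equation}\label{eq:sign}
(-1)^jF(-r)>0\qquad\text{for}\quad 2b_{j-1}\le r\le b_j/2.
\end{equation}
Put $r_0=0$ and $r_j=2b_{j-1}$ for $1\le j\le N$. The values $F(-r_j)$ alternate in sign. Hence the zeros of $F$ are simple and have the form $-s_0,\dots,-s_{N-1}$, with $r_j<s_j<r_{j+1}$.

\smallskip\noindent\emph{Step 3.}
It remains to show that $s_j\ge q^{-j}$. For $j=0$ this holds because $F>0$ on $(-1,0]$. Let $j\ge1$. By \eqref{eq:sign}, $s_j>b_j/2=q^{-j}/(2\rho_j)$, which suffices if $\rho_j\le1/2$.

Assume that $\rho_j>1/2$. Then $r_j\le b_j/2<q^{-j}<r_{j+1}$, so it is enough to check that $(-1)^jF(-q^{-j})\ge0$. The product $(q^{-j};q)_h$ vanishes for $h>j$, and its values at $h=j-i$ give
$$
(-1)^jF(-q^{-j})=q^{-\binom{j+1}2}(q;q)_j\sum_{i=0}^j(-1)^iw_iP(j-i),\qquad w_i=\frac{q^{\binom{i+1}2}}{(q;q)_i}.
$$
Here $w_{i+1}/w_i\le q/(1-q)\le1/3$. The ratios $\gamma_k=G(k+1)/G(k)$ are nonincreasing, so the definition of $\mu_k$ yields $\rho_j\le\gamma_j$. Consequently, for $1\le k\le j$ we have $\gamma_{k-1}>1/2$ and
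$$
P(k)=G(k)(1-\gamma_k)\ge\gamma_{k-1}G(k-1)(1-\gamma_{k-1})\ge P(k-1)/2.
$$
The numbers $w_iP(j-i)$ are thus nonincreasing in $i$, and their alternating sum is nonnegative. We obtain \eqref{eq:zeros} with $\la_j=1/s_j$ for $j<N$ and $\la_j=0$ for $j\ge N$.
\end{proof}

\begin{proposition}\label{pr:suff}
Let $q\le1/4$, and let $H$ be a $\Z$-valued random variable with a log-concave tail. Then \eqref{eq:main} holds for a process $Z$ on $\Z$ that has independently occupied sites and is almost surely bounded from below. If $H\ge0$, one can take $Z\subset\Z_{\ge0}$.
\end{proposition}

\begin{proof}
Shifting $H$ and $Z$ by the same integer only rescales $\zeta$. So for bounded $H$ the claim follows from Lemma \ref{lm:bounded} and Proposition \ref{pr:equiv}.

In general, let $H_n$ have the law of $\min(H,n)$ conditioned on $H\ge-n$. It is bounded, has a log-concave tail, and converges to $H$ in distribution. For $\zeta\notin-q^\Z$, the function $k\mapsto1/(-\zeta q^k;q)_\infty$ is bounded on $\Z$. Hence $\LL_{H_n}(\zeta)\to\LL_H(\zeta)$.

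Let $\pi_j^{(n)}$, $j\in\Z$, be the occupation probabilities for $H_n$. Along a subsequence, $\pi_j^{(n)}\to\pi_j$ for all $j$. At $\zeta=q^m$, each factor in \eqref{eq:bern} is at most $1$, and for $j\le-m$ it is at most $1-\pi_j^{(n)}/2$. Therefore
$$
\limsup_{n\to\infty}\sum_{j\le-m}\pi_j^{(n)}\le-2\log\LL_H(q^m),
$$
and the right-hand side tends to $0$ as $m\to\infty$. It follows that $\sum_{j<0}\pi_j<\infty$, and that we may pass to the limit in the product \eqref{eq:bern}. If $H\ge0$, then $\pi_j^{(n)}=\pi_j=0$ for $j<0$.
\end{proof}

\section{An algebra of particle configurations}\label{sc:alg}

In this section and the next, $q$ is any number in $[0,1)$.

\subsection{Lorentzian polynomials}
We call a real quadratic form \emph{hyperbolic} if it has at most one positive eigenvalue. This property survives linear substitutions, and it passes to any form that is pointwise smaller. If a symmetric bilinear form $B$ is hyperbolic and $B(x,x),B(x',x')\ge0$, then
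\begin{equation}\label{eq:CS}
B(x,x')^2\ge B(x,x)B(x',x').
\end{equation}

Lorentzian polynomials \cite{BH} form a class of homogeneous polynomials with nonnegative coefficients. It coincides with the class of homogeneous completely log-concave polynomials of \cite{ALOV}, and its quadratic members are hyperbolic. A polynomial is \emph{indecomposable} if it is not a sum of two nonzero polynomials in disjoint sets of variables. We need only the following facts.

\begin{proposition}\label{pr:known}
{\rm(i)} Let $f$ be homogeneous of degree $N\ge2$, with nonnegative coefficients. If $\partial^\alpha f$ is indecomposable for all $|\alpha|\le N-2$ and hyperbolic for all $|\alpha|=N-2$, then $f$ is Lorentzian.

{\rm(ii)} If $f$ is Lorentzian and $P$ is a homogeneous stable polynomial with nonnegative coefficients, then $P(\partial)f$ is Lorentzian.

{\rm(iii)} The homogenization of a stable polynomial with nonnegative coefficients is stable.
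\end{proposition}

\begin{proof}
For (i), see \cite[Theorem 3.2]{ALOV} and \cite[Theorem 2.30]{BH}. The operator $P(\partial)=\pm P(-\partial)$ preserves stability by Lieb--Sokal \cite{LS}. A homogeneous operator that preserves stability and nonnegativity of coefficients preserves Lorentzian polynomials by \cite[Theorem 3.4]{BH}, which gives (ii). For (iii), see \cite[Theorem 4.5]{BBL}.
\end{proof}

\subsection{The algebra}
Fix $n\ge0$. In the variables $d_0,d_1,\dots,d_n$, define the linear forms
$$
c_1=d_0,\qquad c_{y+1}=(1-q)d_y+qc_y,\qquad e_y=d_y-c_y,\qquad 1\le y\le n.
$$
Each $c_y$ is a nonnegative combination of $d_0,\dots,d_{y-1}$. Consider the graded algebra
$$
\A=\R[d_0,\dots,d_n]\big/(d_1e_1,\dots,d_ne_n),
$$
and let $\A^N$ be its component of degree $N$. The relation $d_y^2=d_yc_y$ is a monic quadratic equation for $d_y$ over the preceding generators. Hence $\A$ has the basis
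$$
d_0^{\,j}d_S,\qquad d_S=\prod_{y\in S}d_y,\qquad j\ge0,\quad S\subset\{1,\dots,n\}.
$$
We think of $d_0^{\,j}d_S$ as the configuration $S$ together with $j$ particles far to the left. Multiplication by $c_y$ drops a new particle to the left of $y$:

\begin{lemma}\label{lm:drop}
Let $z_1>\dots>z_r$ be the elements of $\{1,\dots,y-1\}\setminus S$. Then
$$
c_yd_S=\sum_{i=1}^r(1-q)q^{i-1}d_{S\cup\{z_i\}}+q^rd_0d_S.
$$
\end{lemma}

\begin{proof}
If $y\in S$, then $d_yd_S=c_yd_S$, so $c_{y+1}d_S=c_yd_S$. If $y\notin S$, then $c_{y+1}d_S=(1-q)d_{S\cup\{y\}}+qc_yd_S$. The claim follows by induction on $y$.
\end{proof}

\subsection{Admissible functionals}
By a \emph{monomial} we mean any product of the generators $d_0,\dots,d_n$, with repetitions allowed. Let $\CC\subset\A$ be the convex cone spanned by the elements $m$ and $e_ym$, where $m$ is a monomial and $1\le y\le n$.

\begin{definition}
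A linear functional $U$ on $\A^N$, $N\ge2$, is \emph{admissible} if

(P) $U\ge0$ on $\CC\cap\A^N$;

(H) for every monomial $m$ of degree $N-2$, the form $x\mapsto U(mx^2)$ on $\A^1$ is hyperbolic.
\end{definition}

\begin{lemma}\label{lm:global}
Let $U$ be admissible, and let $P(d_0,\dots,d_n)$ be a homogeneous stable polynomial of degree $N-2$ with nonnegative coefficients. Then $x\mapsto U(Px^2)$ is hyperbolic. In particular, this holds when $P$ is a product of nonnegative combinations of the generators.
\end{lemma}

\begin{proof}
Put $x=\sum_yt_yd_y$ and $f(t_0,\dots,t_n)=U(x^N)$. Then $P(\partial)f=\frac{N!}2\,U(Px^2)$, so by Proposition \ref{pr:known}(ii) it suffices to show that $f$ is Lorentzian. By (P), (H), and Proposition \ref{pr:known}(i), only indecomposability has to be checked.

This is trivial for $n=0$. For $0\le j<n$, the relation $c_{y+1}=c_y+(1-q)e_y$ gives
$$
d_n=e_n+(1-q)(e_{j+1}+\dots+e_{n-1})+c_{j+1}.
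$$
Hence $d_n-(1-q)d_j\in\CC$. So if $U$ is positive on a monomial, it stays positive when one factor of that monomial is replaced by $d_n$. For $|\alpha|\le N-2$, it follows that $\partial_i\partial^\alpha f\ne0$ implies $\partial_n\partial_i\partial^\alpha f\ne0$. Thus $\partial^\alpha f$ is indecomposable.
\end{proof}

\begin{proposition}\label{pr:threshold}
For any $N\ge2$ and $k_1,\dots,k_n\in\Z$, the functional on $\A^N$ given by
\begin{equation}\label{eq:threshold}
U(d_0^{\,j}d_S)=\mathbf 1\bigl\{\,|S\cap[y,n]|\ge k_y\ \text{ for all }\ 1\le y\le n\,\bigr\}
\end{equation}
is admissible.
\end{proposition}

\begin{proof}
By Lemma \ref{lm:drop}, every monomial is a convex combination of basis elements. Next, $e_yd_0^{\,j}d_S=0$ if $y\in S$. If $y\notin S$, then $U(c_yd_0^{\,j}d_S)\le U(d_yd_0^{\,j}d_S)$ by the same lemma, because moving a particle to the right cannot violate the constraints. This proves (P).

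We prove (H) by induction on $N$, for all $n$ and all $k_y$ at once.

Let $N=2$. If some $k_y$ exceeds $2$, then $U=0$. Otherwise, for $i=1,2$, let $b_i$ be the largest $y$ with $k_y\ge i$, or $0$ if there is none. Then $b_1\ge b_2$, and for $y>y'\ge0$ we have $U(d_yd_{y'})=\mathbf 1\{y\ge b_1,\ y'\ge b_2\}$. Also, $U(d_y^2)\le\mathbf 1\{y\ge b_1\}$. Therefore
$$
U\Bigl(\bigl(\textstyle\sum_yt_yd_y\bigr)^2\Bigr)\le\Bigl(\sum_{y\ge b_2}t_y\Bigr)^2-\Bigl(\sum_{b_2\le y<b_1}t_y\Bigr)^2,
$$
and the form is hyperbolic.

Let $N\ge3$ and $m=d_ym'$. If $y=0$, then $w\mapsto U(d_0w)$ is the functional \eqref{eq:threshold} in degree $N-1$, and the induction hypothesis applies.

If $y\ge1$, let $\widetilde\A$ be the algebra built in the same way on the ordered set of sites $\{1,\dots,n\}\setminus\{y\}$. The substitution $d_y\mapsto c_y$ turns $c_{y+1}$ into $c_y$, so it defines a homomorphism $\phi:\A\to\widetilde\A$. Set $\widetilde U(d_0^{\,j}d_S)=U(d_0^{\,j}d_{S\cup\{y\}})$ for $y\notin S$. This functional on $\widetilde\A^{N-1}$ is either zero or again of the form \eqref{eq:threshold}, so it is admissible. We claim that
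$$
U(d_yw)=\widetilde U(\phi(w)),\qquad w\in\A^{N-1}.
$$
Indeed, both sides vanish on the multiples of $e_y$, and they agree on the basis elements that do not contain $d_y$. By Lemma \ref{lm:drop}, these two families span $\A^{N-1}$. Thus $U(mx^2)=\widetilde U(\phi(m')\phi(x)^2)$. Here $\phi(m')$ is a product of nonnegative combinations of the generators, and Lemma \ref{lm:global} completes the proof.
\end{proof}

\section{Exclusion moves preserve admissibility}\label{sc:moves}

Fix $1\le y<n$ and $p\in[0,1]$. An \emph{exclusion move} is the following random transformation $S\mapsto S'$. If $y$ is occupied and $y+1$ is vacant, the particle moves to $y+1$ with probability $p$. If $y+1$ is occupied and $y$ is vacant, the particle moves to $y$ with probability $qp$. Otherwise nothing happens. We represent the move by the linear operator
$$
R:\A\to\A,\qquad R(d_0^{\,j}d_S)=d_0^{\,j}\,\E\,d_{S'}.
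$$

\begin{theorem}\label{th:move}
If $U$ is admissible, then so is $U\circ R$.
\end{theorem}

We start with the algebra of one bond. Abbreviate
$$
a=c_y,\qquad u=d_y,\qquad v=d_{y+1},\qquad \si=v-u,\qquad \om=v+q(u-a).
$$
The relations at the two sites read $u^2=ua$ and $v^2=(1-q)uv+qav$. They imply
\begin{equation}\label{eq:rel}
u\om=v\om=uv,\qquad \si\om=0,\qquad uv\,\om=uv\,a,\qquad \om^2=(1+q)uv-qa\om.
\end{equation}
We also have $c_{y+2}=(1-q)\om+qa$. The move acts by $Ru=u+p\si$, $Rv=v-qp\si$, and $R(uv)=uv$. Hence
$$
R\om=\om,\qquad R\si=\la\si,\qquad\text{where}\quad \la=1-(1+q)p\in[-q,1].
$$
Call $d_j$ an \emph{outer} generator if $j\ne y,y+1$. Let $\B\subset\A$ be the subalgebra generated by $\om$ and the outer generators. It contains $c_j$ for all $j\ne y+1$, and $e_j$ for all $j\ne y,y+1$.

\begin{lemma}\label{lm:commute}
The operator $R$ commutes with multiplication by the elements of $\B$.
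\end{lemma}

\begin{proof}
Let $\A_j$ be the subalgebra generated by $d_0,\dots,d_j$. Then $\A_{y+1}$ is a free $\A_{y-1}$-module with basis $1,\om,uv,\si$, and $R$ is $\A_{y-1}$-linear on it. The operator $R$ fixes the first three basis elements and multiplies the last one by $\la$. By \eqref{eq:rel}, multiplication by $\om$ preserves the span of the first three and annihilates the last one. So on $\A_{y+1}$ the operator $R$ commutes with $d_0,\dots,d_{y-1}$ and $\om$.

Now we add the generators $d_j$, $j\ge y+2$, one at a time. We have $\A_j=\A_{j-1}\oplus d_j\A_{j-1}$, and $R$ acts on the two components separately. Multiplication by $d_j$ sends $w+d_jw'$ to $d_j(w+c_jw')$. It commutes with $R$, because $c_j$ is a combination of $\om$ and the earlier outer generators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:move}]
Introduce two elements of $\CC$,
$$
X=ue_{y+1}=uv-au,\qquad Y=ve_y=uv-av.
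$$
A direct computation gives $\si=e_{y+1}-qe_y$, $\si^2=-X-qY$, and
\begin{equation}\label{eq:action}
\begin{aligned}
Re_y&=(1-qp)e_y+pe_{y+1},&\qquad RX&=(1-p)X+pY,\\
Re_{y+1}&=qp\,e_y+(1-p)e_{y+1},&\qquad RY&=qp\,X+(1-qp)Y.
\end{aligned}
\end{equation}

\smallskip\noindent\emph{Property} (P).
We show that $R\CC\subset\CC$. By the two relations, every monomial is a nonnegative combination of elements $m'w$, where $m'$ is a monomial in the outer generators and $w\in\{1,u,v,uv\}$. For such $w$, the element $Rw$ is a nonnegative combination of $1,u,v,uv$. Lemma \ref{lm:commute} then shows that $R(m'w)\in\CC$, and that $R(e_jm'w)\in\CC$ for $j\ne y,y+1$. Finally, $e_yw$ and $e_{y+1}w$ belong to $\{0,e_y,e_{y+1},X,Y\}$, and \eqref{eq:action} covers these cases.

\smallskip\noindent\emph{Property} (H).
Write a monomial of degree $N-2$ as $m=m'u^iv^j$, with $m'$ as above. We have to show that $x\mapsto U(R(mx^2))$ is hyperbolic. There are three cases.

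$\bullet$ Let $i\ge1$. In the presence of a factor $u$, we may replace any other $u$ by $a$, and any $v$ by $\om$. Let $\widetilde x\in\B$ be the result of this linear substitution in $x$. Then $mx^2=u\,m'a^{i-1}\om^j\widetilde x^{\,2}$, and Lemma \ref{lm:commute} together with \eqref{eq:rel} gives
$$
R(mx^2)=(Ru)\,m'a^{i-1}\om^j\,\widetilde x^{\,2}=
\begin{cases}
\bigl((1-p)u+pv\bigr)\,m'a^{i-1}\,\widetilde x^{\,2},&j=0,\\
uv\,m'a^{i+j-2}\,\widetilde x^{\,2},&j\ge1.
\end{cases}
$$
In both lines, the coefficient of $\widetilde x^{\,2}$ is a product of nonnegative combinations of the generators. So Lemma \ref{lm:global} applies.

$\bullet$ Let $i=0$ and $j\ge1$. In the presence of a factor $v$, we may replace any $u$ by $\om$, and any other $v$ by $c_{y+2}$. With $\widetilde x\in\B$ now defined by this substitution,
$$
R(mx^2)=\bigl(qp\,u+(1-qp)v\bigr)\,m'c_{y+2}^{\,j-1}\,\widetilde x^{\,2},
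$$
and Lemma \ref{lm:global} applies again.

$\bullet$ Let $i=j=0$. Write $x=x_0+s\si$ with $x_0\in\B\cap\A^1$ and $s\in\R$. By Lemma \ref{lm:commute},
$$
(Rx)^2-R(x^2)=s^2\bigl(\la^2\si^2-R(\si^2)\bigr).
$$
From $\si^2=-X-qY$, formulas \eqref{eq:action}, and the identity $(1-q^2)p=(1-q)(1-\la)$, we get
\begin{align*}
\la^2\si^2-R(\si^2)&=\bigl(1-\la^2-(1-q^2)p\bigr)X+\bigl(q-q\la^2+(1-q^2)p\bigr)Y\\
&=(1-\la)\bigl((\la+q)X+(1+q\la)Y\bigr).
\end{align*}
This element lies in $\CC$, since $-q\le\la\le1$. By property (P) of $U$,
$$
U(R(mx^2))=U(m\,R(x^2))\le U(m\,(Rx)^2).
$$
The right-hand side is hyperbolic by property (H) of $U$. Hence so is the left-hand side.
\end{proof}

\section{From exclusion moves to the ASEP to determinantal processes}\label{sc:asep}

We now return to the setting of the introduction.

\begin{proposition}\label{pr:tail}
Let $0\le q<1$. For any rates, any regular initial condition, and any profile, the random variable $H$ in \eqref{eq:H} has a log-concave tail.
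\end{proposition}

\begin{proof}
\emph{Step 1.} The inequalities to be proved are preserved under convergence in distribution. Restricting the infimum in \eqref{eq:H} to growing intervals, we may assume that $g$ is finite at only finitely many points.

Since the rates are bounded, the graphical construction almost surely has bonds, arbitrarily far on both sides, whose clocks do not ring before time $t$. Hence $H$ is the almost sure limit of the same quantity for the system restricted to a growing interval. For initial data of type (a), we use here that the interval eventually contains the rightmost particle. On a finite interval, the transition matrix is a limit of products of exclusion moves.

It therefore suffices to treat the following situation. The sites are $1,\dots,L$, and $b\in\{1,\dots,L+1\}$. The initial configuration $\eta$ has independent strongly Rayleigh restrictions to $[1,b-1]$ and $[b,L]$. It is subjected to exclusion moves $R_1,\dots,R_r$ inside $[1,L]$, with outcome $S$. The final height function is
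$$
\HT(x)=|S\cap[x,L]|+J-(L-b+1),
$$
where $J$ is the initial number of holes in $[b,L]$. With this normalization the initial height at $b$ is zero. Type (a) corresponds to $b=L+1$, and for type (b) the site $b$ is the former origin.

\smallskip\noindent\emph{Step 2.}
Fix $k\in\Z$, and let $n=L+M$ with $M$ large. Let $U_0$ be the functional \eqref{eq:threshold} of degree $N=L+2$, with $k_y=k+g(y)+L-b+1$ where $g(y)$ is finite, and $k_y=0$ at all other sites. By Proposition \ref{pr:threshold} and Theorem \ref{th:move}, the functional $U=U_0\circ R_r\circ\dots\circ R_1$ is admissible.

Consider the polynomial
$$
P=\E\prod_{y=1}^{b-1}\bigl(\eta(y)d_y+(1-\eta(y))d_0\bigr)\cdot\E\prod_{y=b}^{L}\bigl(\eta(y)d_y+(1-\eta(y))d_n\bigr).
$$
It is homogeneous of degree $L$, has nonnegative coefficients, and is stable by Proposition \ref{pr:known}(iii). Lemma \ref{lm:global} and \eqref{eq:CS} give
\begin{equation}\label{eq:hodge}
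U(Pd_0d_n)^2\ge U(Pd_0^2)\,U(Pd_n^2).
\end{equation}

\smallskip\noindent\emph{Step 3.}
For $\ell\ge1$ we have $d_n^{\,\ell}=d_nc_n^{\ell-1}$. By Lemma \ref{lm:drop}, multiplying a configuration in $[1,L]$ by this element adds $\ell$ particles at random. All of them land in $[L+1,n]$ with probability at least $1-\ell q^{M-\ell}$. Particles in $[L+1,n]$ are not affected by the moves, and they count toward every constraint in $[1,L]$. Hence, for $i=0,1,2$,
$$
\lim_{M\to\infty}U(Pd_0^{\,2-i}d_n^{\,i})=\Prob\bigl\{|S\cap[y,L]|+J+i\ge k_y\ \text{ for all }\ y\le L\bigr\}=\Prob\{H\ge k-i\}.
$$
Letting $M\to\infty$ in \eqref{eq:hodge} completes the proof.
\end{proof}

\begin{proof}[Proof of the main theorem]
Combine Propositions \ref{pr:tail} and \ref{pr:suff}.
\end{proof}

\begin{remark}
The argument applies to any finite sequence of exclusion moves. A vertex of the stochastic six vertex model is such a move. So for $q\le1/4$, identity \eqref{eq:main} also holds for the height function of that model in a rectangle, with arbitrary deterministic incoming arrows. The two probabilities of going straight may vary from vertex to vertex, as long as their ratio stays equal to $q$.
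\end{remark}

\section{Two obstructions}\label{sc:obst}

\subsection{The range of $q$}
Katkova--Lobova--Vishnyakova \cite{KLV} proved that the partial theta function $\sum_{i\ge0}q^{\binom i2}w^i$, $0<q<1$, has only real zeros if and only if $q\le q_*$. Here $1/q_*=3.2336\ldots$, so that $q_*=0.3092\ldots$\,.

\begin{proposition}
For every $q\in(q_*,1)$ the conclusion of the main theorem fails, already for a product initial law and a profile that is finite at two points.
\end{proposition}

\begin{proof}
Let the sites $0,\dots,2K-1$ be occupied independently with probability $\theta$, and let all other sites be vacant. Normalize the height as in type (a). Take $t=0$, $g(0)=0$, $g(2K)=-K$, and $g=-\infty$ elsewhere. Then $H\ge0$ is the minimum of $K$ and a binomial random variable, and
$$
\lim_{\theta\to0}\E\,(-\zeta/\theta;q)_H=\sum_{k=0}^K\binom{2K}{k}q^{\binom k2}\zeta^k.
$$
Suppose that the conclusion holds for all $\theta$ and $K$. By Proposition \ref{pr:equiv} and Hurwitz's theorem, these limiting polynomials have only real zeros. Setting $k=K-i$ and $w=q^{1-K}/\zeta$, we see that the same is true of
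$$
\sum_{i=0}^K\binom{2K}{K-i}\binom{2K}{K}^{-1}q^{\binom i2}w^i.
$$
As $K\to\infty$, these polynomials converge to the partial theta function, uniformly on compact sets. Hence $q\le q_*$.
\end{proof}

Thus the best constant that can replace $1/4$ in the main theorem lies between $0.25$ and $0.3093$.

\subsection{Dependence on $q$}
In \eqref{eq:BO}, a single point process serves all values of $q$, once $\tau=(1-q)t$ is fixed. The next statement shows that this is special to the step.

\begin{proposition}
Let $\kappa_y\equiv1$. Take a deterministic initial configuration that has a rightmost particle and is not a translate of the step, and let $\HT_t(x)$ be the number of particles in $[x,+\infty)$. Then there is a site $x$ with the following property. For any $\tau\in(0,1]$, no random subset $Z\subset\Z_{\ge0}$, determinantal or not, satisfies \eqref{eq:BO} with $t=\tau/(1-q)$ for all sufficiently small $q$.
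\end{proposition}

\begin{proof}
There is a site $x$ with $\eta_0(x-1)=0$ and $\eta_0(x)=1$. Put $h=\HT_0(x)$. Suppose that $Z$ exists. Differentiating \eqref{eq:BO} at $\zeta=0$ gives
\begin{equation}\label{eq:first}
\E\,q^{\HT_t(x)-h}=(1-q)\sum_{z\ge0}q^{z-h}\Prob\{z\in Z\}.
\end{equation}
As $q\to0$, the right-hand side tends either to $+\infty$ or to $\Prob\{h\in Z\}\le1$.

The bounded function $V(y,t)=\E\,q^{\HT_t(y)}$ solves G\"artner's equation \cite{G}
$$
\partial_tV(y,t)=V(y-1,t)+qV(y+1,t)-(1+q)V(y,t),
$$
as one checks on the four states of the bond $(y-1,y)$. So the left-hand side of \eqref{eq:first} equals
$$
e^{-(1+q)t}\sum_{i,j\ge0}\frac{t^{i+j}}{i!\,j!}\,q^{\,j+\HT_0(x-i+j)-h}.
$$
All the exponents of $q$ are nonnegative, and they vanish for $(i,j)=(0,0),(1,0),(0,1)$. The limit as $q\to0$ is therefore finite and at least $e^{-\tau}(1+2\tau)>1$. This is a contradiction.
\end{proof}

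\begin{remark}
Neither obstruction rules out the factorization \eqref{eq:zeros} for $H=\HT_t(x)$, arbitrary deterministic data of type (a), and all $q\in(0,1)$. It holds for step data with homogeneous rates by \cite{BO}, for $q\le1/4$ by the main theorem, and at the endpoint $q=1$ by \cite{BBL}. We leave the remaining range as an open problem.
\end{remark}

\end{document}
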